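\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hS}{\widehat S}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{\par\medskip\noindent(#1)\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\square$}

\begin{document}

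\begin{center}
{\LARGE\bf Irreducible Harish-Chandra modules for the twisted full toroidal Lie algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the irreducible modules with finite dimensional weight spaces for the twisted full toroidal Lie algebra. The commuting finite order automorphisms are arbitrary, the level is arbitrary, and integrability is not assumed. We also decide which of these modules are isomorphic and which are integrable. This extends theorems of Eswara Rao--Batra, Pal--Eswara Rao and Pal.
\end{abstract}

\section*{Introduction}

The aim of this paper is to find all irreducible Harish-Chandra modules for the twisted full toroidal Lie algebra $\tau$. These are the irreducible modules that decompose into finite dimensional weight spaces for the Cartan subalgebra of $\tau$.

The algebra $\tau$ is built from a finite dimensional simple Lie algebra $\fg$ and commuting finite order automorphisms $\sigma_0,\dots,\sigma_n$, where $n\ge1$. The universal central extension of the corresponding multiloop algebra is an ideal $\fc$ of $\tau$. The quotient $\tau/\fc$ is the Lie algebra of vector fields on a torus, whose irreducible Harish-Chandra modules were classified by Billig and Futorny [BF].

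Eswara Rao and Batra [EB], extending [EJ] and [FJ], classified the irreducible \emph{integrable} modules of non-zero level. They assume that the fixed point algebra of the $\sigma_i$ is simple and that the root system has the shape found in a Lie torus. Pal and Eswara Rao [PE] treated integrable modules of level zero for Lie tori. Under the assumptions of [EB], Eswara Rao [E2] described the modules of non-zero level with finite dimensional weight spaces for the degree derivations and with the spectrum of $d_0$ bounded above. Vertex operator realizations were given in [B1] and [BL2].

The closest result without integrability is due to Pal [P]. It concerns the untwisted algebra, and it requires the weight spaces of the degree derivations alone to be finite dimensional. That requirement forces $\fg$ to act locally finitely. For twisted algebras in one variable see [LYZ].

We remove all of these restrictions. Theorem 8.2 says that an irreducible Harish-Chandra module on which $\fc$ acts non-trivially is exactly one of the following.
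\begin{itemize}
\item A tensor module $T(F,S)$. Here $F$ is a finite dimensional irreducible $gl_{n+1}$-module and $S$ is a graded irreducible $\fg$-module, possibly of infinite dimension.
\item A module $V_f(F,\hS)$ of highest weight type. Here $f:\ZZ^{n+1}\to\ZZ$ is a surjection, $F$ is a finite dimensional irreducible $gl_n$-module, and $\hS$ is a graded irreducible, parabolically induced module for an affine Lie algebra attached to $f$.
\end{itemize}
All these data occur, and the module determines them. The statement goes beyond [P] even for the untwisted algebra. Theorem 8.3 picks out the integrable modules, again for arbitrary $\sigma_i$.

The paper is arranged as follows. Section 2 introduces tensor modules. In Section 3 we show that they account for the modules with bounded multiplicities, using the cover of [BF]. In Section 4 we attach a convex cone to an irreducible module and prove that it is empty or a rational half space. In the second case, Section 5 produces a triangular decomposition for which the module has a top space, and Section 6 computes that space. Section 7 constructs $V_f(F,\hS)$ and shows that it does not depend on the triangular decomposition. The final theorems are in Section 8.

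\section{Notation and Preliminaries}

\no{1.1} The ground field is $\CC$, and $\NN=\{0,1,2,\dots\}$. Let $\fg$ be a finite dimensional simple Lie algebra with a non-degenerate invariant form $(\,,)$. Let $n\ge1$, and let $\sigma_0,\dots,\sigma_n$ be commuting automorphisms of $\fg$ of orders $m_0,\dots,m_n$. Put $M=\ZZ^{n+1}$ and $\Gamma=\bigoplus m_i\ZZ$. A choice of primitive roots of unity turns the joint eigenspaces into a grading $\fg=\bigoplus_{\bar k\in M/\Gamma}\fg_{\bar k}$. The multiloop algebra is $L(\fg,\sigma)=\bigoplus_{k\in M}\fg_{\bar k}t^k$.

\no{1.2} Let $D=\bigoplus_{i=0}^n\CC d_i$ be the dual of $\CC^{n+1}$, so that $\la d_i,u\ra=u_i$. Write $K_u=\sum u_iK_i$. Let $Z$ be spanned by the symbols $t^rK_u$, for $r\in\Gamma$ and $u\in\CC^{n+1}$, linear in $u$ and subject to $t^rK_r=0$. Let $W=\bigoplus_{r\in\Gamma}t^rD$. Fix $c_1,c_2\in\CC$. The twisted full toroidal Lie algebra is
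$$\tau=L(\fg,\sigma)\oplus Z\oplus W,$$
where $Z$ is central in the ideal $\fc=L(\fg,\sigma)\oplus Z$ and
\begin{align*}
[xt^k,yt^l]&=[x,y]t^{k+l}+(x,y)t^{k+l}K_k,\\
[t^rd,xt^k]&=\la d,k\ra xt^{k+r},\\
[t^rd,t^sK_u]&=\la d,s\ra t^{r+s}K_u+\la d,u\ra t^{r+s}K_r,\\
[t^rd,t^sd']&=\la d,s\ra t^{r+s}d'-\la d',r\ra t^{r+s}d\\
&\qquad+\big(c_2\la d,r\ra\la d',s\ra-c_1\la d,s\ra\la d',r\ra\big)t^{r+s}K_r .
\end{align*}
This is the algebra of [EB, (2.4)]. The formulas do not depend on a basis of $M$. We shall use only that $\Gamma$ has finite index in $M$, so we are free to change the basis.

\no{1.3} Let $\fh$ be a Cartan subalgebra of the reductive algebra $\fg_{\bar0}$. It may be zero. It is ad-diagonalizable on $\fg$. Let $\Delta$ consist of $0$ and the weights of $\fh$ on $\fg$, and let $Q=\ZZ\Delta$. A \emph{Harish-Chandra module} is a $\tau$-module which is a direct sum of finite dimensional weight spaces for $\fh\oplus\sum\CC K_i\oplus D$. It is \emph{integrable} if $xt^k$ acts locally nilpotently whenever $x\in\fg_{\bar k}$ has non-zero $\fh$-weight.

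If $V$ is an irreducible Harish-Chandra module, the $K_i$ act by scalars. We write $V_{\mu,\lambda}$ for the space of $\fh$-weight $\mu$ and $D$-weight $\lambda\in\CC^{n+1}$, and $V^\mu=\bigoplus_\lambda V_{\mu,\lambda}$. The weights lie in one coset of $Q\times M$. We call $V$ \emph{cuspidal} if $\sup_\lambda\dim V_{\mu,\lambda}<\infty$ for every $\mu$. The bound may depend on $\mu$.

\no{1.4} We quote three results.

\no{1.4.1} [BF, Theorem 1.1] An irreducible module with finite dimensional weight spaces for the Lie algebra of vector fields on a torus is either a quotient of a module of tensor fields or a module of highest weight type twisted by a change of co-ordinates. This describes the modules killed by $\fc$.

\no{1.4.2} Consider the Witt algebra, with $[e_i,e_j]=(j-i)e_{i+j}$. For every $C$ there is an $m\ge2$ such that the elements
$$\Theta_{a,b}=\sum_{i=0}^m(-1)^i\binom mi e_{a-i}e_{b+i},\qquad a,b\in\ZZ,$$
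kill every weight module whose weights lie in one coset of $\ZZ$ and have multiplicity at most $C$. This is [BF, Corollary 3.7], which is stated for modules with bounded multiplicities and of a given length. The length here is at most $2C$. Indeed, by [M1], a non-trivial irreducible subquotient has every non-zero element of the coset as a weight.

\no{1.4.3} For a fixed central charge, the Verma module for the Virasoro algebra is irreducible for all but countably many highest weights. This follows from the Kac determinant formula [KR].

\section{Tensor modules}

\no{2.1} In this section and the next, $M_1$ is a lattice of rank $p\ge1$, $\Gamma_1$ is a subgroup of finite index, and $E=\CC\otimes M_1$. Let $R=\CC[\Gamma_1]$, let $\fm$ be the ideal spanned by the $t^r-1$, and let $\cW=\operatorname{Der}R=\bigoplus_{r\in\Gamma_1}t^rE^*$. For a Lie algebra $\fa$ graded by $M_1/\Gamma_1$ put
$$\cL=\bigoplus_{k\in M_1}\fa_{\bar k}t^k,\qquad \fq=\fq(\fa)=\cW\ltimes\cL .$$
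For example, $\tau/Z=\fq(\fg)$.

A \emph{graded} $\fa$-module will mean one graded by the larger group $E/\Gamma_1$. Isomorphisms of graded modules preserve degrees. A graded irreducible module is supported on one coset of $M_1/\Gamma_1$.

\no{2.2} For $r\in E$ and $d\in E^*$, let $r\otimes d\in gl(E)=gl_p$ be the map $u\mapsto\la d,u\ra r$. Given a $gl_p$-module $F$ and a graded $\fa$-module $S$, define the $\fq$-module
$$T(F,S)=\bigoplus_{\lambda\in E}F\otimes S_{\bar\lambda}\otimes t^\lambda$$
by
\begin{align*}
t^rd\cdot(w\otimes s\otimes t^\lambda)&=\big(\la d,\lambda\ra w+(r\otimes d)w\big)\otimes s\otimes t^{\lambda+r},\\
xt^k\cdot(w\otimes s\otimes t^\lambda)&=w\otimes xs\otimes t^{\lambda+k}.
\end{align*}
These are the usual modules of tensor fields; compare [EB, (9.6)] and [PE].

\no{2.3} An \emph{$R\fq$-module} is a $\fq$-module $Y$, diagonalizable under $E^*$, with an $R$-module structure such that $[\xi,a]=\xi(a)$ and $[y,a]=0$ for $\xi\in\cW$, $y\in\cL$, $a\in R$. As in [E1] and [B2], we pass to the fibre $\overline Y=Y/\fm Y$. It is a graded module for
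$$\mathfrak k=\fm\cW\ltimes\cL ,$$
where $\fm\cW$ has degree $\bar0$.

Each $t^r$ is invertible, so the projection $Y_\lambda\to\overline Y_{\bar\lambda}$ is bijective. Under these bijections $t^r$ becomes the identity, $xt^k$ becomes $xt^k$, and $t^rd$ becomes $\la d,\lambda\ra+(t^rd-d)$. Hence $\overline Y$ determines $Y$, and the $R\fq$-submodules of $Y$ correspond to the graded $\mathfrak k$-submodules of $\overline Y$.

The ideal $\mathfrak n=\fm^2\cW\oplus\fm\cL$ of $\mathfrak k$ has quotient $gl_p\oplus\fa$, through $t^rd-d\mapsto r\otimes d$ and $xt^k\mapsto x$. With $R$ acting on its last factor, $T(F,S)$ is the $R\fq$-module with fibre $F\otimes S$.

\no{2.4} {\bf Lemma.} \emph{Let $F$ be finite dimensional and irreducible, and let $S$ be graded irreducible with $\fa S\ne0$. Then $T(F,S)$ is an irreducible $\fq$-module, and it determines $F$ and $S$ up to isomorphism.}

\pf By Burnside's theorem $F\otimes S$ is graded irreducible. So $Y=T(F,S)$ is an irreducible $R\fq$-module. The vectors killed by $\cL$ form a proper $R\fq$-submodule, which is therefore zero.

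On $Y$ we have $a(yv)=(ay)v$ for $a\in R$ and $y\in\cL$. So if $Y_1$ is a non-zero $\fq$-submodule, then $\cL Y_1$ is a non-zero $R\fq$-submodule contained in $Y_1$. Thus $Y_1=Y$. The same identity and $\cL Y=Y$ show that a $\fq$-isomorphism between two such modules is $R$-linear. It induces a graded isomorphism of fibres, and the fibre determines $F$ and $S=\operatorname{Hom}_{gl_p}(F,\overline Y)$. \qed

\section{Cuspidal modules}

In this section $\fa$ is finite dimensional, and $\fh\subseteq\fa_{\bar0}$ is an abelian subalgebra which is ad-diagonalizable on $\fa$.

\no{3.1} {\bf Theorem.} \emph{Let $X$ be an irreducible weight module for $\fq$ with respect to $\fh\oplus E^*$. Suppose that $\cL X\ne0$ and that $\sup_\lambda\dim X_{\mu,\lambda}<\infty$ for every $\mu$. Then $X\cong T(F,S)$, where $F$ is finite dimensional and irreducible, and $S$ is graded irreducible with finite dimensional $\fh$-weight spaces and $\fa S\ne0$.}

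\medskip We need two lemmas. The first adapts the cover of [BF]. Differentiators involving currents were used for this purpose in [CLW] and [P].

\no{3.2} {\bf Lemma.} \emph{$X$ is a $\fq$-quotient of an irreducible $R\fq$-module with finite dimensional weight spaces.}

\pf The tensor product $\cL\otimes X$ is an $R\fq$-module, with $R$ acting on the first factor. The action map $\pi:\cL\otimes X\to X$ is a $\fq$-homomorphism, and it is onto because $\cL X\neq0$. The space $\mathcal K=\{z:\pi(Rz)=0\}$ is an $R\fq$-submodule. We claim that $\widehat X=(\cL\otimes X)/\mathcal K$ has finite dimensional weight spaces.

Fix $\mu$ and a homogeneous $x\in\fa$ of $\fh$-weight $\alpha$. Take a basis of $\Gamma_1$ and the dual basis of $E^*$. Let $\gamma$ be a basis vector or its negative, and let $d$ be the corresponding dual vector, signed so that $\la d,\gamma\ra=1$. Put $e_i=t^{i\gamma}d$. By (1.4.2) there is an $m$ such that, for all these $\gamma$, the $\Theta_{a,b}$ kill $X^{\mu-\alpha}$ and $X^\mu$.

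Let $l\in M_1$ lie in the coset of $x$. Put $\epsilon_i=(-1)^i\binom mi$ and
$$G(b)=\sum_i\epsilon_i\,(xt^{l-(b+i)\gamma})\,e_{b+i},\qquad G'(a)=\sum_i\epsilon_i\,(xt^{l-(a-i)\gamma})\,e_{a-i}.$$
Since $\sum\epsilon_i=\sum i\epsilon_i=0$, we find
$$[\Theta_{a,b},\,xt^{l-(a+b)\gamma}]=(\la d,l\ra-a-b)\big(G(b)+G'(a)\big).$$
The left side kills $X^{\mu-\alpha}$. Taking $a$ large and $b=0,1$, we see that $G(0)-G(1)$ kills $X^{\mu-\alpha}$. This holds for every $l$ in the coset, so
$$\sum_{i=0}^{m+1}(-1)^i\binom{m+1}i\,xt^{l-i\gamma}\otimes e_iv\in\mathcal K\qquad(v\in X^{\mu-\alpha}).$$

Let $v$ have $E^*$-weight $\lambda'$. The term $i=0$ is $\la d,\lambda'\ra\,xt^l\otimes v$. So if $\operatorname{Re}\la d,\lambda'\ra<-(m+1)$, we can express $xt^l\otimes v$ modulo $\mathcal K$ through tensors whose second factors have weights $\lambda'+i\gamma$, $1\le i\le m+1$. By repeating this, we bring the real parts of all co-ordinates of $\lambda'$ into $[-m-1,m+1]$. Only finitely many weights $\lambda'$ of $X$ have this property. As $\dim\fa<\infty$, the claim follows.

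Choose a weight $\nu$ of $X$. Among the $R\fq$-submodules of $\widehat X$ not killed by $\pi$, choose $Y_1$ with $\dim(Y_1)_\nu$ minimal. We may assume that $(Y_1)_\nu$ generates $Y_1$. A proper submodule of $Y_1$ then has a smaller $\nu$-weight space, so $\pi$ kills it. The quotient of $Y_1$ by the sum of its proper submodules is the required module. \qed

\medskip The second lemma is from [E1]. We include a short proof.

\no{3.3} {\bf Lemma.} \emph{An ideal $\mathfrak j$ of finite codimension in $\fm\cW$ contains $\fm^q\cW$ for some $q$.}

\pf Let $\gamma_i$ be a basis of $\Gamma_1$, with dual basis $\partial_i$, and let $c=t^{\gamma_i}$. The $a\in\fm$ for which $a\partial_i$ and $ac\,\partial_i$ lie in $\mathfrak j$ form a subspace of finite codimension. For such $a$ and any $b\in\fm$,
$$2abc\,\partial_i=[a\partial_i,bc\,\partial_i]-[ac\,\partial_i,b\partial_i]\in\mathfrak j .$$
Hence the ideal $\mathfrak i=\{a\in\fm:a\cW\subseteq\mathfrak j\}$ of $R$ has finite codimension. It is stable under every $\eta\in\fm\cW$, because $\eta(a)\xi=[\eta,a\xi]-a[\eta,\xi]$. At a point of the torus other than $1$, the fields in $\fm\cW$ span the tangent space, so they can lower any positive order of vanishing. Therefore $1$ is the only zero of $\mathfrak i$, and $\mathfrak i\supseteq\fm^q$ for some $q$. \qed

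\no{3.4} {\bf Proof of Theorem 3.1.} Let $Y$ be given by Lemma 3.2. Its fibre $\overline Y$ is a graded irreducible $\mathfrak k$-module with finite dimensional $\fh$-weight spaces, each stable under $\fm\cW$. Fix $\mu$ with $\overline Y^\mu\ne0$. By Lemma 3.3 there is a $q\ge2$ such that $\fm^q\cW$ kills $\overline Y^{\mu}$ and $\overline Y^{\mu+\alpha}$ for all weights $\alpha$ of $\fa$. Since $[\fm^q\cW,\cL]=\fm^q\cL$, the graded ideal $\fm^q\cW\oplus\fm^q\cL$ kills $\overline Y^\mu$. Hence it kills $\overline Y$.

Put $\varepsilon=\sum(t^{\gamma_i}-1)\partial_i$. Then $\operatorname{ad}\varepsilon$ acts by $j-1$ on $\fm^j\cW/\fm^{j+1}\cW$ and by $j$ on $\fm^j\cL/\fm^{j+1}\cL$. So its eigenvalues on $\mathfrak k/(\fm^q\cW\oplus\fm^q\cL)$ lie in $\NN$, and the image of $\mathfrak n$ is the sum of the generalized eigenspaces for the positive ones.

Let $\overline Y[c]\ne0$ be a generalized eigenspace of $\varepsilon$. Both $\bigoplus_{j\ge0}\overline Y[c+j]$ and $\bigoplus_{j\ge1}\overline Y[c+j]$ are graded submodules. Thus $\overline Y=\overline Y[c]$, and $\mathfrak n\overline Y=0$.

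Now $\overline Y$ is a graded irreducible module for $gl_p\oplus\fa$. Choose an irreducible $gl_p$-submodule $F$ of $\overline Y^\mu$ and put $S=\operatorname{Hom}_{gl_p}(F,\overline Y)$. The evaluation map $F\otimes S\to\overline Y$ is injective, and its image is a non-zero graded submodule. So $\overline Y=F\otimes S$ and $Y=T(F,S)$, with $S$ as in the statement. By Lemma 2.4, $Y\cong X$. \qed

\section{Existence of a highest weight direction}

Throughout this section $V$ is a non-trivial irreducible Harish-Chandra module for $\tau$. Let $\tau_k$ be the component of degree $k\in M$.

\no{4.1} {\bf Lemma.} \emph{If $r\in\Gamma$ and $k\in M\setminus\{0,r\}$, then $[\tau_r,\tau_k]=\tau_{k+r}$.}

\pf Since $k\ne0$, we obtain all the $xt^{k+r}$. Suppose that $k\in\Gamma$. For $u\notin\CC k$, choose $d$ with $\la d,k\ra=1$ and $\la d,u\ra=0$. Then $[t^rd,t^kK_u]=t^{k+r}K_u$, and such $u$ span $\CC^{n+1}$. Finally $[t^rd,t^kd]\equiv\la d,k-r\ra t^{k+r}d$ modulo $Z$. \qed

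\no{4.2} Fix $0\ne v\in V$. Let $\Omega=\Omega(V)$ be the set of non-zero $\xi\in\RR^{n+1}$ which lie in an open cone $\mathcal C$ such that $\tau_kv=0$ for all but finitely many $k\in\mathcal C\cap M$. Equivalently, $\tau_{k_i}v=0$ for large $i$ whenever $k_i/\rho_i\to\xi$ and $\rho_i\to\infty$.

For fixed $\xi$, the vectors with this property form a submodule, because $\tau_kyv\subseteq y\tau_kv+\tau_{k+l}v$ for $y\in\tau_l$. So the open cone $\Omega$ does not depend on $v$.

\no{4.3} {\bf Lemma.} \emph{$\Omega$ is convex and $\Omega\cap-\Omega=\emptyset$.}

\pf Let $\xi,\eta\in\Omega$ be linearly independent, and let $k_i/\rho_i\to\xi+\eta$. Choose $r_i\in\Gamma$ with $r_i/\rho_i\to\xi$. For large $i$ we have $\tau_{k_i}=[\tau_{r_i},\tau_{k_i-r_i}]$, and this kills $v$. So $\xi+\eta\in\Omega$.

If $\pm\xi\in\Omega$, then openness and the previous paragraph put every non-zero vector in $\Omega$. By compactness of the sphere, $\tau_kv=0$ for all but finitely many $k$. Lemma 4.1 then gives $\tau v=0$, which was excluded. \qed

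\no{4.4} The next lemma refines a counting argument used in [S] and [MZ]. Choose $\rho$ so large that, for every $k\in M$, the closed ball of radius $\rho$ about $k$ has the following properties. It meets every coset of $\Gamma$. Its intersection $\Sigma_k$ with $\Gamma$ generates $\Gamma$, and $k$ lies in the interior of the convex hull of $\Sigma_k$. Put $B=\{b\in M:|b|\le\rho\}$ and
$$\nu(\mu,\lambda')=\max_k\dim\tau_k\cdot\sum_{\alpha\in\Delta,\ b\in B}\dim V_{\mu+\alpha,\lambda'+b}.$$

\no{4.5} {\bf Lemma.} \emph{If $k=\lambda'-\lambda\in M$ satisfies $|k|>3\rho$ and $k\notin\Omega$, then $\dim V_{\mu,\lambda}\le\nu(\mu,\lambda')$.}

\pf Otherwise some non-zero $v\in V_{\mu,\lambda}$ is killed by $\tau_{k+b}$ for all $b\in B$. Let $l\in k+B$ and $s_1,s_2,\ldots\in\Sigma_k$, with $s_1\ne l$. For $j\ge1$ the vector $l+s_1+\dots+s_j$ has length at least $2(|k|-\rho)>|k|+\rho$, so it is not in $\Sigma_k\cup\{0\}$. By Lemma 4.1 and induction, $\tau_{l'}v=0$ for all $l'\in l+s_1+\NN\Sigma_k$.

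Since the finite set $\Sigma_k$ generates $\Gamma$, the semigroup $\NN\Sigma_k$ contains all points of $\Gamma$ in some translate of the cone $\RR_{\ge0}\Sigma_k$. The vector $k$ is interior to this cone, and $l$ runs over all cosets of $\Gamma$. Hence $k\in\Omega$, a contradiction. \qed

\no{4.6} For $0\ne\gamma\in\Gamma$ and $d\in D$ with $\la d,\gamma\ra=1$, the elements $e_i=t^{i\gamma}d$ satisfy the Virasoro relations
$$[e_i,e_j]=(j-i)e_{i+j}+\delta_{i+j,0}\,i^3z,\qquad z=(c_1-c_2)K_\gamma .$$
Here $z$ acts on $V$ by a scalar which does not depend on $d$.

\no{4.7} {\bf Lemma.} \emph{If $\gamma\in\Gamma\cap\Omega$, then for all $\mu,\lambda$ we have $V_{\mu,\lambda+j\gamma}=0$ for large $j$.}

\pf Choose $J\ge1$ such that $e_iV_{\mu,\lambda}=0$ for $i\ge J$, and put $a=\la d,\lambda\ra$. Suppose that $0\ne v\in V_{\mu,\lambda+j\gamma}$, with $j\ge J$ and $a+j\ne0$. Then $e_0v\neq0$. Let $i\ge0$ be maximal with $e_iv\ne0$. Both $v$ and $e_{-j}v$ are killed by $e_{i+j}$, so
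$$0=[e_{i+j},e_{-j}]v=-(i+2j)e_iv+\delta_{i,0}\,j^3zv .$$
This forces $i=0$ and $j^2z=2(a+j)$, which holds for at most two values of $j$. \qed

\no{4.8} {\bf Theorem.} \emph{If $\Omega=\emptyset$, then $V$ is cuspidal. Otherwise $\Omega=\{f>0\}$ for a unique surjective homomorphism $f:M\to\ZZ$. In that case, for each $\mu$, the function $f$ is bounded above on the weights of $V^\mu$, and $\dim V_{\mu,\lambda}$ is bounded on each level set of $f$.}

\medskip Here $f$ is evaluated on weights after subtracting one fixed weight.

\pf The first statement follows from Lemma 4.5. Suppose that $\Omega\ne\emptyset$. By Lemma 4.3 there is a real linear function $f$ which is positive on $\Omega$.

Fix $\mu$. By Lemma 4.7 there is a $\lambda'$ in the coset of the weights with $\nu(\mu,\lambda')=0$. By Lemma 4.5, every weight $\lambda$ of $V^\mu$ satisfies $\lambda'-\lambda\in\Omega$ or $|\lambda'-\lambda|\le3\rho$. So $f$ is bounded above on these weights. As this holds for every $\mu$, each vector is killed by $\tau_k$ once $f(k)$ is large. Hence $\Omega=\{f>0\}$. Applying Lemma 4.5 with $f(\lambda')$ very negative, we see that $\dim V_{\mu,\lambda}$ is bounded on every half space $f(\lambda)\ge a$.

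It remains to show that $f(\Gamma)$ is discrete, for then we can rescale $f$. Suppose that it is dense in $\RR$. Since $V$ is non-trivial, it has a weight $(\mu,\lambda)$ with $\lambda\ne0$. Let $J$ be an integer larger than all the $\dim V_{\mu,\lambda''}$ with $f(\lambda''-\lambda)\ge-1$. The group $\Gamma\cap\CC\lambda$ is cyclic, so there is a $\gamma\in\Gamma\setminus\CC\lambda$ with $0<f(\gamma)<1/J$.

Let $j\ge0$ be maximal such that $\lambda_1=\lambda+j\gamma$ is a weight of $V^\mu$. A non-zero vector of $V_{\mu,\lambda_1}$ is a highest weight vector for the Virasoro algebra (4.6), whatever the choice of $d$. As $\lambda_1$ and $\gamma$ are linearly independent, we can choose $d$ so as to give $\la d,\lambda_1\ra$ any value. By (1.4.3) we can arrange that the vector generates a Verma module. Then $\dim V_{\mu,\lambda_1-J\gamma}$ is at least the number of partitions of $J$, hence at least $J$. This contradicts the choice of $J$. \qed

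\section{Triangular decompositions}

\no{5.1} For each surjection $f:M\to\ZZ$ we fix, once and for all, a basis of $M$ in which $f=d_0$. In Sections 5 to 7 we work with one $f$ in these co-ordinates. Put $M'=\ker f=\ZZ^n$ and $\Gamma'=\Gamma\cap M'$. Define
$$\hg'=\bigoplus_{j\in\ZZ}\ \bigoplus_{\bar k\in M'/\Gamma'}\fg_{\overline{(j,k)}}\,t_0^j\ \oplus\ \CC K_0,\qquad \hg=\hg_f=\hg'\oplus\CC d_0,$$
with the usual affine bracket. This is the affinization of $\fg$ for its grading by the cyclic group $M/(\Gamma+M')$. It is therefore an affine Kac--Moody algebra [K, Theorem 8.5], with derived algebra $\hg'$. It is graded by $M'/\Gamma'$, with $K_0$ and $d_0$ in degree $\bar0$.

Write $W=W^-\oplus W^0\oplus W^+$ according to the sign of the degree in $t_0$. Put
$$\fp=\fc\oplus W^0,\qquad \fz=\operatorname{span}\{t^rK_u: r_0\ne0\ \text{or}\ u_0=0\}.$$
By (1.2), $\fp$ is a subalgebra, $\fz$ is an ideal of $\fp$, and
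$$\fp/\fz\cong\fq(\hg)\quad\text{for the pair }(M',\Gamma').$$
The isomorphism sends $xt^{(j,k)}$, $t^rK_0$, $t^rd_0$ to $(xt_0^j)t^k$, $K_0t^r$, $d_0t^r$, and it sends $t^rd_i$ to itself for $i\ge1$.

\no{5.2} Let $\fs$ be $\tau$, $\fp$ or $\hg$. For $\fs=\hg$, all modules are understood to be graded, and ``irreducible'' means graded irreducible. A \emph{coarse weight} is a weight for $\fh\oplus\CC d_0$. Thus $\fs=\bigoplus\fs_\beta$, with $\beta=(\alpha,j)\in\Delta\times\ZZ$. Put $\delta=(0,1)$, and let $P(X)$ be the set of coarse weights of a module $X$.

A \emph{height} is a homomorphism $\ell:Q\times\ZZ\to\QQ$ with $\ell(\delta)=1$. Its sign gives a triangular decomposition $\fs=\fs^-\oplus\fs^0\oplus\fs^+$. The algebra $\hg^0$ is finite dimensional, $\fp^0=\tau^0$, and
$$\tau^0/(\fz\cap\tau^0)\cong\fq(\hg^0).$$

\no{5.3} Let $X$ be an irreducible weight module for $\fs$. We say that $\ell$ \emph{bounds} $X$ if $\ell(\omega-\omega')$ is bounded above as $\omega$ runs over $P(X)$, for a fixed $\omega'\in P(X)$. The maximum is then attained. The sum $X^\ell$ of the weight spaces where it is attained is the \emph{top space}. The following are standard consequences of the PBW theorem.

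The $\fs^0$-module $X^\ell$ is irreducible, and $X=U(\fs^-)X^\ell$. For every non-zero weight vector $v$, the space $U(\fs^+)v$ meets $X^\ell$ non-trivially. If $T$ is an irreducible weight module for $\fs^0$, extended by zero to $\fs^+$, then the induced module has a unique irreducible quotient $\Irr_\fs(T)$, and its top space is $T$. In particular $X\cong\Irr_\fs(X^\ell)$.

Finally, let $\mathfrak i$ be the ideal $\fc$ of $\tau$ or the ideal $\hg'$ of $\hg$. If $\mathfrak i\cap\fs^0$ kills $X^\ell$, then $\mathfrak i$ kills $X$, since the submodule $\mathfrak iX$ then misses the top space.

\no{5.4} {\bf Proposition.} \emph{Let $\fs$ be $\tau$ or $\hg$, and let $X$ be an irreducible weight module. Suppose that for each $\omega$ we have $\omega+j\delta\notin P(X)$ for large $j$. Then some height bounds $X$.}

\pf The use of a cone of roots goes back to Fernando [F]. Put $P=P(X)$, and let $I$ be the set of $\beta=(\alpha,j)$ with $\alpha\in\Delta\setminus\{0\}$ and $P+\beta\subseteq P$. For each $\alpha$, the $j$ that occur are bounded above. Let $I_0$ be the finite set of elements of $I$ for which $j$ is maximal.

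No positive multiple of $\delta$ lies in $\NN I_0$, since $P$ is not stable under such a multiple. By Farkas' lemma there is a height $\ell$ with $\ell\le0$ on $I_0$, and hence on $I$.

Let $v\neq0$ be a homogeneous weight vector. By hypothesis there are only finitely many $\beta$ with $\ell(\beta)>0$ and $\fs_\beta v\ne0$. Call them $\beta_1,\dots,\beta_q$. By the PBW theorem $U(\fs^+)v=Y_q$, where
$$Y_0=\CC v,\qquad Y_i=\sum_{a\ge0}(\fs_{\beta_i})^aY_{i-1}.$$
We show by induction that each of these sums is finite. Let $U_e$ be the usual filtration of $U(\fs)$. By induction, $Y_{i-1}$ has finitely many coarse weights and lies in some $U_ev$.

If $\beta_i$ is a multiple of $\delta$, the sum is finite by hypothesis. Otherwise $\beta_i\notin I$, so $\fs_{\beta_i}$ kills some homogeneous weight vector $w\ne0$. This vector generates $X$, so $Y_{i-1}\subseteq U_{e'}w$ for some $e'$. The space $U_{e'}w$ is stable under $\fs_{\beta_i}$ and has finitely many $\fh$-weights. Since $\beta_i$ is non-zero on $\fh$, a power of $\fs_{\beta_i}$ kills this space.

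Thus $U(\fs^+)v$ has finitely many coarse weights. As $X=U(\fs^-\oplus\fs^0)U(\fs^+)v$, the height $\ell$ bounds $X$. \qed

\no{5.5} {\bf Definition.} A $\hg$-module $\hS$ is \emph{admissible} if it is graded irreducible, it is a direct sum of finite dimensional weight spaces for $\fh\oplus\CC d_0$, it satisfies the hypothesis of Proposition 5.4, and $\hg'\hS\ne0$. The element $K_0$ then acts by a scalar, the level of $\hS$.

By (5.3) and Proposition 5.4, the admissible modules are exactly the modules $\Irr_{\hg}(S)$ of the following kind. The height $\ell$ is arbitrary, and $S$ is a graded irreducible weight module for $\hg^0$, with finite dimensional $\fh$-weight spaces, on which $\hg^0\cap\hg'$ acts non-trivially.

\section{The action of $Z$ and the top space}

We treat two cases together: $(\ft,\Gamma_1)=(\tau,\Gamma)$ and $(\ft,\Gamma_1)=(\tau^0,\Gamma')$. Put
$$\fz_1=\operatorname{span}\{t^rK_u:r\in\Gamma_1,\ u\in\CC\Gamma_1\}.$$
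This ideal of $\ft$ is $Z$ in the first case and $\fz\cap\tau^0$ in the second. For the untwisted algebra, compare the next proposition with [P, Section 3], from which the last step of the proof is taken.

\no{6.1} {\bf Proposition.} \emph{Let $X$ be an irreducible weight module for $\ft$ such that each $X^\mu$ has bounded weight multiplicities. Then $\fz_1X=0$.}

\pf Fix $\mu$ with $X^\mu\ne0$. Let $\mathcal B$ be the image of the commutative algebra $U(Z\cap\ft)$ in $\operatorname{End}X^\mu$, taken modulo its nilradical. In characteristic zero derivations preserve the nilradical. So the $t^rd$, for $r\in\Gamma_1$ and $d\in D$, act on $\mathcal B$ as derivations.

Let $b\in U(Z\cap\ft)$ have degree zero. It has an eigenvalue $c$ on some weight space. Since $(\operatorname{ad}b)^2\ft=0$, the generalized eigenspace is a submodule, so it is all of $X$. The multiplicities of $X^\mu$ are bounded, so $b-c$ is nilpotent on $X^\mu$. Thus $b$ is a scalar in $\mathcal B$.

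Take $0\ne r\in\Gamma_1$ and $u\in\CC^{n+1}\setminus\CC r$, and write $I_j=t^{jr}K_u$. Then $I_1I_{-1}$ is a scalar in $\mathcal B$. Choose $d$ with $\la d,r\ra=0$ and $\la d,u\ra=1$, so that $[t^{ir}d,I_j]=i\delta_{i+j,0}K_r$. Applying $t^{-r}d$ to $I_1I_{-1}$ gives $K_rI_{-1}=0$ in $\mathcal B$. Applying $t^rd$ to this gives $K_r^2=0$. So the scalar $K_r$ is zero for all $r\in\Gamma_1$. If $\Gamma_1$ has rank one, then $\fz_1=\CC K_r$ and we are done.

Otherwise let $0\ne u\in\CC\Gamma_1$, and choose $r\in\Gamma_1\setminus\CC u$. This time choose $d$ with $\la d,r\ra=1$ and $\la d,u\ra=0$, so that
$$[t^sd,t^{s'}K_u]=\la d,s'\ra\,t^{s+s'}K_u .$$
We know that $I_0=K_u$ acts as zero. Applying $t^rd$ to $I_1I_{-1}$ gives $I_2I_{-1}=0$ in $\mathcal B$. Applying $t^{3r}d$ to this and multiplying by $I_2$ gives $I_2^3=0$. Hence some power $I_2^q$ kills $X^\mu$.

Let $J_u$ be the span of the $t^sK_u$, $s\in\Gamma_1$. If $J_u^aI_2^b$ kills $X^\mu$ and $b\ge1$, then commutators with the $t^sd$ show that $J_u^{a+1}I_2^{b-1}$ kills $X^\mu$. So $J_u^qX^\mu=0$. The ideal $\fz_1$ is a sum of finitely many commuting spaces $J_u$, so it kills a non-zero vector. Therefore it kills $X$. \qed

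\no{6.2} {\bf Corollary.} \emph{Let $V$ be an irreducible Harish-Chandra module with $\fc V\ne0$.}

(a) \emph{If $\Omega(V)=\emptyset$, then $ZV=0$ and $V\cong T(F,S)$, where $F$ and the $\fg$-module $S$ are as in Theorem 3.1.}

(b) \emph{If $\Omega(V)=\{f>0\}$, then $V\cong\Irr_\tau(T(F,\hS^\ell))$ for a finite dimensional irreducible $gl_n$-module $F$, an admissible $\hg_f$-module $\hS$ and a height $\ell$ bounding $\hS$.}

\pf Part (a) follows from Theorem 4.8, Proposition 6.1 and Theorem 3.1.

In case (b), Theorem 4.8 and Proposition 5.4 give a height $\ell$ bounding $V$. On each $\fh$-weight space of $V^\ell$, the operator $d_0$ has a single eigenvalue. By Theorem 4.8 these spaces have bounded multiplicities. By Proposition 6.1, $V^\ell$ is a module for $\fq(\hg^0)$, and by (5.3) the algebra $\fc\cap\tau^0$ acts non-trivially on it. Theorem 3.1 gives $V^\ell\cong T(F,S)$, where $\hg^0\cap\hg'$ acts non-trivially on $S$. Put $\hS=\Irr_{\hg}(S)$. \qed

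\section{Modules of highest weight type}

Let $F$ be a finite dimensional irreducible $gl_n$-module, let $\hS$ be admissible, and let $\ell$ bound $\hS$. By (5.3) and Lemma 2.4, $T=T(F,\hS^\ell)$ is an irreducible $\tau^0$-module on which $\fc\cap\tau^0$ acts non-trivially. Put $V=\Irr_\tau(T)$.

\no{7.1} {\bf Proposition.} \emph{$V$ is a Harish-Chandra module, and $\Omega(V)=\{f>0\}$.}

\pf We use the polynomial method of Berman and Billig [BB]. Each $\tau_\beta$ is spanned by finitely many families $y(r)$, $r\in\Gamma'$, of the form $xt^{k+r}$, $t^{s+r}K_i$ or $t^{s+r}d_i$. Each $\fh$-weight space of $T$ is spanned by finitely many families $w(r)=w\otimes s\otimes t^{\lambda+r}$. By (1.2) and (2.2), the bracket of $y(r)$ and $y'(r')$ is a finite sum of terms $\phi(r,r')\,y''(r+r'+c)$, with $\phi$ a polynomial and $c$ a constant. The action of $\tau^0$ on $T$ has the same form.

Only finitely many coarse weights of $\tau$ have their height in a given bounded interval. So a given weight space of $V$ is spanned by the values of finitely many functions
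$$\Phi(r_1,\dots,r_a)=y_1(r_1)\cdots y_a(r_a)\,w\big(c-\textstyle\sum r_i\big),\qquad y_i(r_i)\in\tau^- .$$
Likewise, the monomials $\Psi=y'_1(r'_1)\cdots y'_b(r'_b)$ in $\tau^+$ which raise this weight space to the top involve finitely many sequences of families. Commute the factors of $\Psi$ to the right. We find that $\Psi\Phi(r_1,\dots,r_a)$ is a polynomial in $r_1,\dots,r_a$, whose degree has a bound $e$ independent of $\Psi$.

Every finite difference of $\Phi$ of order $e+1$ is therefore killed by all the $\Psi$. By (5.3) it is zero. So $\Phi$ is a polynomial function, and its values span a finite dimensional space.

Since $\ell$ bounds $V$, the cone $\Omega(V)$ contains $\{f>0\}$. Equality follows from Theorem 4.8. \qed

\no{7.2} {\bf Proposition.} \emph{The $\fp$-module $T(F,\hS)$ is a subquotient of $V$, and}
$$P(\hS)\subseteq P(V)\subseteq P(\hS)-\NN\delta .$$
\emph{In particular, the same heights bound $V$ and $\hS$. For every such height $\ell'$ we have $V^{\ell'}\cong T(F,\hS^{\ell'})$.}

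\pf By Lemma 2.4, $Y=T(F,\hS)$ is an irreducible $\fp$-module. Its top space for $\ell$ is $T$, so $Y=\Irr_\fp(T)$. Hence there is a surjection $\pi:U(\fp)T\to Y$ which is the identity on $T$. This gives the first statement and the first inclusion.

Let $\omega\in P(V)$ be such that $\omega+j\delta\notin P(V)$ for all $j>0$. By the PBW theorem, $V$ is obtained from $U(\fp)T$ by applying monomials in $W^-$. These lower the coarse weight by multiples of $\delta$, so $V_\omega\subseteq U(\fp)T$.

Let $0\ne v\in V_\omega$ be a weight vector. Then $W^+v=0$, so $U(\tau^+)v=U(\fp^+)v$. By (5.3) this space contains a non-zero vector of $T$. Hence $\pi(v)\ne0$. Thus $\pi:V_\omega\to Y_\omega$ is bijective, and $\omega\in P(\hS)$. This gives the second inclusion.

Finally, a height $\ell'$ can attain its maximum on $P(V)$ only at such points $\omega$. So $\pi$ restricts to an isomorphism of $V^{\ell'}$ onto $Y^{\ell'}=T(F,\hS^{\ell'})$. \qed

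\no{7.3} By Proposition 7.2 and (5.3), $V$ does not depend on the choice of $\ell$. We denote it by $V_f(F,\hS)$. If $\hS$ has level $c$, then $K_u$ acts on $V$ by $cf(u)$.

\section{Final Theorem}

We first relate graded irreducible modules to ordinary ones. The following piece of Clifford theory is known; see [BL1] and [EK].

\no{8.1} {\bf Lemma.} \emph{In the setting of (2.1), let $G$ be the character group of $\Lambda=M_1/\Gamma_1$, acting on $\fa$. A graded irreducible $\fa$-module is a finite direct sum of irreducible modules, whose classes form one $G$-orbit. Every orbit arises in this way, and it determines the graded module up to a shift of the grading.}

\pf After a shift, a graded irreducible module $S$ is graded by $\Lambda$. Then $G$ acts on $S$, and the graded subspaces are the $G$-stable ones. Being cyclic, $S$ has a maximal submodule $S_1$, and $\bigcap_{\chi\in G}\chi S_1=0$. The first claim follows.

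If $X$ is irreducible, then the graded module $X\otimes\CC[\Lambda]$ is the sum of the twists of $X$. So it has a graded irreducible submodule $S$. The translates of $S$ by $\Lambda$ span a submodule of the form $X_1\otimes\CC[\Lambda]$, and hence the whole module. Any $\Lambda$-graded irreducible module with quotient $X$ embeds in $X\otimes\CC[\Lambda]$. It is therefore a shift of $S$. \qed

\no{8.2} {\bf Theorem.} \emph{Let $n\ge1$, and let $\sigma_0,\dots,\sigma_n$ and $c_1,c_2$ be arbitrary. The irreducible Harish-Chandra modules for $\tau$ fall into the following three disjoint classes.}
\begin{enumerate}
\item[(0)] \emph{The irreducible Harish-Chandra modules for $\tau/\fc$, described in (1.4.1).}
\item[(1)] \emph{The modules $T(F,S)$, with $Z$ acting trivially. Here $F$ is a finite dimensional irreducible $gl_{n+1}$-module, and $S$ is a graded irreducible $\fg$-module with $\fg S\ne0$ which is a direct sum of finite dimensional $\fh$-weight spaces.}
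\item[(2)] \emph{The modules $V_f(F,\hS)$. Here $f:\ZZ^{n+1}\to\ZZ$ is a surjective homomorphism, $F$ is a finite dimensional irreducible $gl_n$-module, and $\hS$ is an admissible $\hg_f$-module.}
\end{enumerate}
\emph{Every module in this list is an irreducible Harish-Chandra module. Two modules of class (1) are isomorphic if and only if $F\cong F'$ and $S\cong S'$. Two modules of class (2) are isomorphic if and only if $f=f'$, $F\cong F'$ and $\hS\cong\hS'$.}

\pf The list is complete by Theorem 4.8 and Corollary 6.2. Its members are irreducible Harish-Chandra modules by Lemma 2.4 and Proposition 7.1. The ideal $\fc$ acts non-trivially in classes (1) and (2).

In class (1), choose homogeneous $x\in\fg_{\bar k}$ and $s\in S$ with $xs\neq0$. Then none of the $xt^{k+r}$, $r\in\Gamma$, kills a non-zero vector $w\otimes s\otimes t^\lambda$. So $\Omega=\emptyset$. In class (2) we have $\Omega=\{f>0\}$. Hence the classes are disjoint and $f$ is an invariant.

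The criterion for class (1) is Lemma 2.4. Suppose that $V_f(F,\hS)\cong V_f(F',\hS')$, and let $\ell$ bound this module. By Proposition 7.2, $T(F,\hS^\ell)\cong T(F',(\hS')^\ell)$. Lemma 2.4 gives $F\cong F'$ and $\hS^\ell\cong(\hS')^\ell$. By (5.3), $\hS\cong\hS'$. \qed

\no{8.3} {\bf Theorem.} (a) \emph{$T(F,S)$ is integrable if and only if $\dim S<\infty$.}

(b) \emph{Suppose that $\fh\ne0$. Then $V_f(F,\hS)$ is integrable if and only if $\hS$ is a direct sum of integrable irreducible highest weight modules for $\hg_f$.}

\medskip When $\fh=0$ the integrability condition is empty, and so is satisfied by every module in Theorem 8.2.

\pf (a) If $\dim S<\infty$, then $T(F,S)$ has finitely many $\fh$-weights, so it is integrable. Conversely, let $S^\mu$ be a non-zero $\fh$-weight space. It generates $S$ and is stable under the centralizer of $\fh$. The other weight spaces of $\fg$ have bases which act locally nilpotently. By the PBW theorem, $\dim S<\infty$.

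(b) Put $V=V_f(F,\hS)$ and consider the condition
\begin{quote}
$(*)$ each $\hg_{(\alpha,j)}$ with $\alpha\ne0$ has a basis acting locally nilpotently on $\hS$.
\end{quote}
If $V$ is integrable, then $(*)$ holds, because $T(F,\hS)$ is a subquotient of $V$.

Assume $(*)$, and let $\ell$ be any height. A homogeneous weight vector $v\in\hS$ is killed by all but finitely many of the $\hg_\beta$ in $\hg^+$. The spaces $\hg_{j\delta}$ with $j>0$ act locally nilpotently. So $U(\hg^+)v$ is finite dimensional, by the PBW theorem. Thus every height bounds $\hS$, and by Proposition 7.2 every height bounds $V$. If $\alpha\neq0$, some height is positive on $\beta=(\alpha,j)$. Hence all elements of $\tau_\beta$ act locally nilpotently on $V$, and all elements of $\hg_\beta$ do so on $\hS$. In particular, $V$ is integrable if and only if $(*)$ holds.

We use a Cartan subalgebra of $\hg$ containing $\fh\oplus\CC d_0$. A sum of integrable highest weight modules satisfies $(*)$, since imaginary roots vanish on $\fh$. Conversely, assume $(*)$ and take the height $\ell(\alpha,j)=j$. The argument of (a) shows that $\hS^\ell$ is finite dimensional. So each irreducible summand of $\hS$ (Lemma 8.1) contains an eigenvector for a Borel subalgebra of $\hg^0$ which is killed by $\hg^+$. It is therefore a highest weight module.

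Call a real root of $\hg$ \emph{good} if it is non-zero on $\fh$. The root vectors of good roots act locally nilpotently. The finite parts of the real roots form an irreducible root system. Those of the good roots span a non-zero subspace invariant under its Weyl group, and so they span everything. Hence a real root $\gamma$ which is not good satisfies $(\gamma,\beta)\ne0$ for some good $\beta$. Then $r_\beta\gamma$ is good. The reflection $r_\beta$ is implemented on $\hS$ by exponentials of the root vectors of $\pm\beta$. So the root vectors of $\gamma$ also act locally nilpotently, and the summands are integrable. \qed

\no{8.4} {\bf Remarks.} (a) By Lemma 8.1 and (5.5), the modules $S$ and $\hS$ come from irreducible modules with finite dimensional $\fh$-weight spaces for the finite dimensional reductive algebras $\fg$ and $\hg^0$. Such modules have finite dimensional weight spaces for a Cartan subalgebra containing $\fh$. They therefore occur in the classification of Fernando [F] and Mathieu [M2].

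(b) Suppose that $\fh\ne0$. The irreducible integrable modules of non-zero level are then given by $f$, by $F$, and by an orbit of dominant integral weights of $\hg_f$ of positive level, together with a shift of the grading. Under the assumptions of [EB], this recovers [EB, Theorem 9.7] and adds existence and uniqueness.

(c) The case $\fh=0$ does occur. Take $\fg=sl_2$, and let $\sigma_0,\sigma_1$ be conjugation by two anticommuting Pauli matrices. Class (2) then contains integrable modules of every complex level. So the integrality of the level found in [EB] fails without its assumptions.

(d) We have not computed the weight multiplicities in class (2). For vertex operator realizations at non-zero level, see [B1] and [BL2].

\end{document}
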